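\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obstruction}[theorem]{Sliceness obstruction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title[Pretzel knots and Donaldson's theorem]{The concordance order of odd 3-stranded pretzel knots from Donaldson's theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Greene and Jabuka proved that a pretzel knot $P(p,q,r)$ with $p,q,r$ odd and $|p|,|q|,|r|\ge 3$ is ribbon if two of its parameters sum to zero, and has infinite order in the smooth concordance group otherwise. We give a short proof which needs no Heegaard Floer homology. It consists of two applications of Donaldson's diagonalization theorem and a parity argument, and it treats all multiples of the knot at once.
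\end{abstract}
\maketitle

\section{Introduction}

A knot in $S^3$ is {\em slice} when it is the boundary of a smooth disk properly embedded in $D^4$. It is {\em ribbon} when it is the boundary of an immersed disk in $S^3$ all of whose self-intersections are ribbon arcs. Ribbon knots are slice, and the slice-ribbon conjecture asserts the converse.

Lisca \cite{lisca} verified the conjecture for 2-bridge knots. The 2-fold branched cover of a slice knot bounds a rational homology ball. Lisca glued this ball to definite plumbings, one for each orientation of the cover, and applied Donaldson's theorem to the resulting closed manifolds. Soon afterwards Greene and Jabuka treated the pretzel knots $P(p,q,r)$, whose three columns carry $p$, $q$ and $r$ half-twists. Throughout this article $p,q,r$ are odd and all manifolds are smooth. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[Greene--Jabuka \cite{gj}] \label{main}
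Let $p,q,r$ be odd integers with $|p|,|q|,|r|\ge 3$. If one of the sums
$$p+q, \qquad p+r, \qquad q+r$$
vanishes, then $P(p,q,r)$ is ribbon, and hence slice. If none of them vanishes, then $P(p,q,r)$ has infinite order in the smooth concordance group, and in particular is not slice.
\end{theorem}

\begin{corollary}[\cite{gj}]
Every slice knot $P(p,q,r)$ with $p,q,r$ odd is ribbon.
\end{corollary}
\begin{proof}
The knots not covered by theorem \ref{main} have a parameter equal to $\pm1$. These are 2-bridge knots, to which \cite{lisca} applies.
\end{proof}

The proof in \cite{gj} has three stages. Donaldson's theorem is first applied to a definite plumbing. The spin$^c$-structures which extend over the rational ball are then identified, and those with vanishing Heegaard Floer correction term are counted using a formula of Ozsv\'ath and Szab\'o. Finally, for multiples of the knot, a borderline family survives this count and is removed by a case analysis of block matrices and a finer count. Greene and Owens \cite{go} later recast the Floer-theoretic condition as the {\em cubiquity} of a lattice. In another direction, Miller \cite{miller} used Casson--Gordon signatures to decide which of these knots are topologically slice; that result concerns sliceness rather than concordance order.

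Here we keep the content of the first stage and replace the other two by a second use of Donaldson's theorem. The standard Seifert surface of $P(p,q,r)$ carries three unknotted curves, which give rise to spheres of self-intersection $q+r$, $p+r$ and $p+q$ in a branched cover. If the $n$-fold sum of the knot is slice, we obtain a closed {\em indefinite} 4-manifold containing $n$ such triples of spheres. Choose one sphere from each triple, with self-intersections all of one sign. Blowing up and down and applying Donaldson's theorem, we find classes of square zero dual to the chosen spheres. A positive choice yields the equation that Greene and Jabuka get from their plumbing. A negative choice, made triple by triple according to a parity, then yields a contradiction.

Let $Y(p,q,r)$ be the 2-fold cover of $S^3$ branched along $P(p,q,r)$. As in \cite{gj}, the obstruction depends only on this 3-manifold, and what we prove is the following.

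\begin{theorem} \label{main2}
Let $p,q,r$ be odd integers with $|p|,|q|,|r|\ge 3$. If $\#^n Y(p,q,r)$ bounds a rational homology ball for some $n\ge 1$, then one of $p+q$, $p+r$, $q+r$ is zero.
\end{theorem}

Several of the ingredients are borrowed. The use of both orientations follows Lisca. It was suggested here by the fact that $P(p,q,r)$ is quasi-alternating when $p,r>0$ and $-q>\min\{p,r\}$ \cite{ck}, although that fact is not needed below. Constraining an embedded sphere by passing to a definite manifold and invoking Donaldson's theorem is a technique going back to Kuga \cite{kuga} and Suciu \cite{suciu}; see also \cite{dhl}. Our proposition \ref{duals} is a version for several spheres of a result of Kikuchi \cite{kikuchi} about one sphere in a manifold with $b^+=1$. The ribbon disks are not new either: proposition \ref{ribbons} appears in \cite{gj}, where it is credited to Herald. What we add is the application to pretzel knots, and in particular the mixed choice of spheres in section \ref{negative}.

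Section \ref{prelims} constructs the spheres and derives a sliceness obstruction from them. Section \ref{theproof} applies the obstruction twice, once with each sign, and proves theorems \ref{main2} and \ref{main}.

\section{Preliminaries} \label{prelims}

For a closed, connected, oriented 4-manifold $X$ we write $H(X)$ for the lattice $H_2(X;\Z)/\mathrm{Tors}$ with its intersection form, and $b^\pm(X)$ for the dimensions of its maximal positive and negative definite subspaces. In this section $p,q,r$ are arbitrary odd integers. We put
$$Y=Y(p,q,r), \qquad \Delta=pq+qr+pr,$$
and note that $\Delta$ is odd.

\subsection{Three spheres in a branched cover} \label{spheres}

The knot $P(p,q,r)$ bounds a Seifert surface $F$ made of two disks joined by three bands with $p$, $q$ and $r$ half-twists. Let $\alpha,\beta,\gamma\subset F$ be the simple closed curves which miss the first, second and third band respectively, and run once through each of the other two. Each of them is unknotted. They generate $H_1(F;\Z)\cong\Z^2$, and we orient them so that $\alpha+\beta+\gamma=0$.

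\begin{lemma} \label{threespheres}
The manifold $Y$ bounds a compact oriented 4-manifold $Z$ such that $H_2(Z;\Z)\cong \Z^2$ is generated by three classes $\alpha,\beta,\gamma$, each represented by an embedded sphere, with $\alpha+\beta+\gamma=0$ and
\begin{equation} \label{form}
\begin{aligned}
\alpha^2&=q+r, &\qquad \beta^2&=p+r, &\qquad \gamma^2&=p+q,\\
\beta\cdot\gamma&=-p, & \alpha\cdot\gamma&=-q, & \alpha\cdot\beta&=-r.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Push the interior of $F$ into $D^4$ and let $Z$ be the 2-fold cover branched along it. We use the standard description of $Z$ from \cite[Theorem 3 and its proof]{gl}. It consists of two copies of $D^4$ glued along $F\times[-1,1]\subset S^3$ by $(x,t)\mapsto(x,-t)$. Capping off a cycle on $F$ in both balls defines an isomorphism $H_1(F;\Z)\to H_2(Z;\Z)$, which carries the symmetrized Seifert form to the intersection form.

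An unknotted curve can be capped off by an embedded disk in each ball, so the images of $\alpha,\beta,\gamma$ are represented by spheres. The value of the symmetrized Seifert form on one of these curves is the number of half-twists in its annular neighborhood in $F$, up to an overall sign which we fix by the choice of orientation. This gives the first row of \eqref{form}. The second row follows from the first because $\alpha+\beta+\gamma=0$.
\end{proof}

The form \eqref{form} has determinant $\Delta\ne0$, so $Y$ is a rational homology sphere.

\subsection{Definite 4-manifolds and classes of square zero} \label{definite}

The one deep result that we need is the following. It carries no hypothesis on the fundamental group.

\begin{theorem}[Donaldson \cite{donaldson}] \label{donaldson}
If the intersection form of a closed, connected, oriented, smooth 4-manifold $X$ is positive definite, then $H(X)$ has an orthonormal basis.
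\end{theorem}

\begin{proposition} \label{duals}
Let $X$ be a closed, connected, oriented 4-manifold. Let $s_1,\dots,s_n\in H(X)$ be represented by disjoint embedded spheres and be linearly independent in $H(X)/2H(X)$. Assume either that $b^-(X)=n$ and $s_i^2\le-2$ for all $i$, or that $b^+(X)=n$ and $s_i^2\ge 2$ for all $i$. Then there are classes $h_1,\dots,h_n\in H(X)$ with
\begin{equation} \label{dualeq}
h_i\cdot s_j=\delta_{ij} \quad\mbox{ and }\quad h_i\cdot h_j=0 \qquad\mbox{ for all } i,j.
\end{equation}
\end{proposition}
\begin{proof}
Reversing the orientation of $X$ and the signs of the $h_i$ exchanges the two cases, so we treat the first. Put $m_i=-s_i^2\ge 2$. At $m_i-1$ points of the $i$-th sphere take the connected sum of pairs with $(\CP^2,\CP^1)$, and call the resulting manifold $X'$. Then $H(X')$ is the orthogonal sum of $H(X)$ and a lattice with orthonormal basis $e_{ik}$, where $1\le i\le n$ and $1\le k\le m_i-1$. The classes
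$$t_i=s_i+\sum_k e_{ik}$$
are represented by disjoint spheres of square $-1$. Blowing these down gives a closed 4-manifold whose lattice $L$ is the orthogonal complement of $t_1,\dots,t_n$ in $H(X')$. Since $b^-(X')=n$, the lattice $L$ is positive definite, and by theorem \ref{donaldson} it has an orthonormal basis.

The classes $v_{ik}=t_i+e_{ik}$ lie in $L$ and satisfy
\begin{equation} \label{roots}
v_{ik}^2=2, \qquad v_{ik}\cdot v_{il}=1 \ \ (k\ne l), \qquad v_{ik}\cdot v_{jl}=0 \ \ (i\ne j).
\end{equation}
Thus each $v_{ik}$ equals $\pm u\pm u'$ for two distinct basis vectors $u,u'$. We regard it as an edge from $u$ to $u'$ in a graph whose vertices are the basis vectors.

This graph has no cycles, not even of length two. For suppose that it had one, containing $n_i$ edges with first index $i$. The sum of the $v_{ik}$ in the cycle would be divisible by $2$. Its component in $H(X)$ is $\sum_i n_is_i$, so every $n_i$ would be even. Subtracting $\sum_i n_it_i$ would then leave a nonempty sum of distinct $e_{ik}$ which is divisible by $2$, and this is impossible.

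Consequently two distinct edges share a vertex exactly when their product is nonzero. By \eqref{roots}, the edges with first index $i$ form a connected component of the graph, and this component is a tree. Choose a leaf $u_i$ of it. After renumbering, and changing the sign of $u_i$ if necessary, we have $u_i\cdot v_{i1}=-1$, and $u_i$ is orthogonal to every other $v_{jk}$. Since $u_i\cdot t_j=0$, we also have $u_i\cdot e_{jk}=u_i\cdot v_{jk}$. Hence
$$h_i=u_i+e_{i1}$$
is orthogonal to every $e_{jk}$, and so lies in $H(X)$. Finally,
$$h_i\cdot s_j=h_i\cdot t_j=e_{i1}\cdot t_j=\delta_{ij}, \qquad h_i\cdot h_j=h_i\cdot u_j=\delta_{ij}-\delta_{ij}=0. \qedhere$$
\end{proof}

\subsection{A sliceness obstruction} \label{obstructionsection}

Suppose that $\#^nY$ bounds a rational homology ball $W$. This is the case when $\#^nP(p,q,r)$ is slice, since the 2-fold cover of $D^4$ branched along a slice disk is a rational homology ball \cite[Lemma 2]{cg}. Glue $W$ to the boundary sum of $n$ copies of $Z$ to form the closed manifold
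$$X=(\natural^n Z)\cup(-W).$$
Let $\alpha_i,\beta_i,\gamma_i\in H(X)$ be the classes coming from the $i$-th copy of $Z$. Spheres from different copies are disjoint. By the Mayer--Vietoris sequence, $H(X)\otimes\Q$ is the orthogonal sum of $n$ copies of $H_2(Z;\Q)$.

To a class $g\in H(X)$ we attach three vectors $x,y,z\in\Z^n$, its {\em coordinates}, by
$$x_i=g\cdot\alpha_i, \qquad y_i=g\cdot\beta_i, \qquad z_i=g\cdot\gamma_i.$$
They satisfy $x+y+z=0$. We have
$$\Delta\, g=\sum_i\,(p\,x_i\,\alpha_i+q\,y_i\,\beta_i+r\,z_i\,\gamma_i),$$
because by \eqref{form} the two sides have the same product with every $\alpha_i$ and $\beta_i$. Pairing with $g$ gives
\begin{equation} \label{square}
\Delta\, g^2=p\,\|x\|^2+q\,\|y\|^2+r\,\|z\|^2,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm.

\begin{obstruction} \label{obstruction}
Suppose that $\#^nY$ bounds a rational homology ball, and let $X$ be as above.
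\begin{enumerate}
\item[(a)] The integers $p,q,r$ do not all have the same sign.
\item[(b)] Choose $s_i\in\{\alpha_i,\beta_i,\gamma_i\}$ for each $i$, so that the squares $s_i^2$ are all positive or all negative. Then there are classes $h_1,\dots,h_n\in H(X)$ satisfying \eqref{dualeq}.
\end{enumerate}
\end{obstruction}
\begin{proof}
Modulo $2$, equation \eqref{square} reads $g^2\equiv\sum_i(x_i+y_i+z_i)=0$. So $H(X)$ is a nonzero even lattice, and by theorem \ref{donaldson}, applied to $X$ and $-X$, it is not definite. The rank two form \eqref{form} is therefore indefinite. This means that $\Delta<0$, which gives (a), and that $b^+(X)=b^-(X)=n$.

In (b) the squares $s_i^2$ are even and nonzero, so $|s_i^2|\ge2$. Let $s_i'$ be another of the three classes $\alpha_i,\beta_i,\gamma_i$. Then $s_i\cdot s_j'\equiv\delta_{ij} \pmod 2$ by \eqref{form}, so the $s_i$ are independent modulo $2$. Now apply proposition \ref{duals}.
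\end{proof}

\section{Proof of theorem \ref{main}} \label{theproof}

We first prove theorem \ref{main2}. Let $|p|,|q|,|r|\ge3$, and suppose for a contradiction that $\#^nY$ bounds a rational homology ball while none of $p+q$, $p+r$, $q+r$ is zero. Form $X$ as in section \ref{obstructionsection}. The relations \eqref{form} are preserved by permuting $(p,q,r)$ and $(\alpha,\beta,\gamma)$ simultaneously, and reversing the orientation of $X$ changes the signs of $p,q,r$. By part (a) of obstruction \ref{obstruction} we may therefore assume that
$$p,r\ge3, \qquad q\le-3.$$

\subsection{Input from the positive spheres} \label{positive}

Since $\beta_i^2=p+r>0$, obstruction \ref{obstruction} provides classes $g_1,\dots,g_n\in H(X)$ with
$$g_j\cdot\beta_i=\delta_{ij}, \qquad g_j^2=0.$$

\begin{lemma} \label{small}
If $s=\alpha_i$ or $s=\gamma_i$, then $2\,|g_j\cdot s|<-s^2$ for every $j$. In particular $s^2<0$.
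\end{lemma}
\begin{proof}
Let $x,y,z$ be the coordinates of $g_j$. Then $\|y\|=1$, and \eqref{square} becomes
\begin{equation} \label{gjequation}
-q=p\,\|x\|^2+r\,\|z\|^2.
\end{equation}
(For $n=1$ this is the equation $-q=p\lambda^2+r(\lambda+1)^2$ of \cite{gj}.) If $x=0$ then $z=-y$ and $q+r=0$. If $z=0$ then $x=-y$ and $p+q=0$. Both have been excluded, so $x$ and $z$ are nonzero integer vectors. As $p,r\ge3$, equation \eqref{gjequation} gives
\begin{align*}
-\alpha_i^2&=-q-r\ \ge\ p\,\|x\|^2\ >\ 2\,\|x\|^2\ \ge\ 2\,|x_i|,\\
-\gamma_i^2&=-q-p\ \ge\ r\,\|z\|^2\ >\ 2\,\|z\|^2\ \ge\ 2\,|z_i|. \qedhere
\end{align*}
\end{proof}

\subsection{Input from the negative spheres} \label{negative}

Put $g=g_1+\dots+g_n$. For every $i$ we have $g\cdot\beta_i=1$, and hence $g\cdot\alpha_i+g\cdot\gamma_i=-1$. We may thus choose
$$s_i\in\{\alpha_i,\gamma_i\} \quad\mbox{ with }\quad g\cdot s_i \mbox{ even}.$$
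By lemma \ref{small} the integers $m_i=-s_i^2$ are positive, so obstruction \ref{obstruction} provides classes $h_1,\dots,h_n$ satisfying \eqref{dualeq}. The $2n$ classes $s_i,h_i$ have a nonsingular intersection matrix, so they form a basis of $H(X)\otimes\Q$.

Fix $j$, and consider the integers $\xi_i=g_j\cdot s_i$ and $\eta_i=g_j\cdot h_i$. Comparing products with the basis shows that
$$g_j=\sum_i\big(\eta_i\,s_i+(\xi_i+m_i\eta_i)\,h_i\big),$$
and pairing with $g_j$ gives
$$0=g_j^2=\sum_i\eta_i\,(m_i\eta_i+2\xi_i).$$
Lemma \ref{small} says that $2|\xi_i|<m_i$, so each term with $\eta_i\ne0$ is strictly positive. Hence all the $\eta_i$ vanish, and $g_j=\sum_i(g_j\cdot s_i)\,h_i$. Summing over $j$, we obtain
$$g=\sum_i(g\cdot s_i)\,h_i\ \in\ 2H(X).$$
This contradicts $g\cdot\beta_1=1$, and proves theorem \ref{main2}. \qed

\vskip3mm
It remains to exhibit the ribbon disks.

\begin{proposition} \label{ribbons}
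If one of $p+q$, $p+r$, $q+r$ is zero, then $P(p,q,r)$ is ribbon.
\end{proposition}
\begin{proof}
The three cases are alike, so suppose that $q+r=0$. Cut the first band of $F$ by removing a small rectangle running across it. What remains is an annular neighborhood of the unknot $\alpha$ with $q+r=0$ half-twists, and its boundary is a 2-component unlink. Thus $P(p,q,r)$ is obtained by joining the two components of an unlink with one band. In general position, this band and two disjoint disks spanning the unlink form a ribbon disk.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The first assertion is proposition \ref{ribbons}. If none of the three sums vanishes, then by theorem \ref{main2} no $\#^nY$ with $n\ge1$ bounds a rational homology ball. Hence no $\#^nP(p,q,r)$ is slice.
\end{proof}

We close by noting that section \ref{prelims} allows parameters equal to $\pm1$, and so also recovers the known restriction on the twist knots $P(1,q,1)$ from \cite{cg,gj}. If such a knot has finite order, then $q<0$ by obstruction \ref{obstruction}(a). If $q\le-3$, we may take $s_i=\alpha_i$ in part (b). The coordinates of $h_1$ then satisfy $\|x\|=1$ and, by \eqref{square}, $-q\,\|y\|^2=1+\|z\|^2$. Hence $y\ne0$ and $\|z\|\le\|y\|+1\le 2\,\|y\|$, which forces $-q\le5$. This leaves only $q=-1,-3,-5$: the unknot, the figure eight knot and the stevedore's knot.

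\end{document}
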